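\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{chngcntr}
\usepackage{hyperref}

\title{On reconstruction in mirror symmetry via a flat connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\counterwithout{paragraph}{subsubsection}
\counterwithin{paragraph}{section}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rmk}{\medskip\noindent\textbf{Remark: }}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gog}{\mathfrak{g}}
\newcommand{\val}{\mathsf{val}}
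\newcommand{\can}{\mathsf{can}}
\newcommand{\id}{\mathsf{id}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tu's theorem that a Lagrangian torus fibration with unobstructed fibers of Maslov index zero has an instanton corrected rigid analytic mirror over its smooth locus. The curvature of a family of Fukaya algebras defines a connection on the parameter space, with values in vector fields on the uncorrected mirror. The $A_\infty$ relation shows that this connection is flat. Its holonomy gives the transition functions, and flatness is their cocycle condition.
\end{abstract}

\section{Introduction}

\paragraph{Background.} Let $\pi:M\to B$ be a Lagrangian torus fibration of a symplectic manifold $(M,\omega)$, with smooth locus $B_0\subset B$. From the integral affine structure of $B_0$, Kontsevich and Soibelman~\cite[Section 7]{KS} built a rigid analytic space $X\to B_0$ over the Novikov field $\Lambda$. To obtain the mirror of $M$ one must correct the gluing of $X$ by counts of holomorphic disks.

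Following a proposal of Fukaya~\cite{Fukaya}, Tu~\cite{Tu} made these corrections by comparing the Fukaya algebras of nearby fibers. He passes to canonical models, integrates pseudo-isotopies to $A_\infty$ homomorphisms, and derives the cocycle condition from homotopies between such homomorphisms and the invariance of Maurer--Cartan spaces. Yuan~\cite[Section 1.3]{Yuan} objected that this invariance only gives bijections of sets, and that canonical models are hard to arrange over a triangle with prescribed boundary. He gave a detailed proof, which also covers semipositive fibrations, by developing a homotopy theory of $A_\infty$ homomorphisms that satisfy the unit and divisor axioms. Abouzaid~\cite{Abouzaid} treats fibers that bound no disks. Groman~\cite{Groman} has recently constructed a mirror from relative symplectic cohomology, with a closed-string hypothesis in place of unobstructedness.

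\paragraph{The current work.} We reprove the main theorem of~\cite{Tu}. The precise statement is Corollary~\ref{coro:main}.

\begin{theorem}\label{intro:main}
If the fibers over $B_0$ have Maslov index zero and are unobstructed, then their wall-crossing maps reglue $X$ into a rigid analytic space $M_0^\vee$ over $\Lambda$, fibered over $B_0$. Its transition functions deform those of $X$ by terms of positive valuation, and it is independent of all auxiliary choices.
\end{theorem}

The proof rests on one computation. Take a family of fibers parametrized by a simplex $P$. After a correction given by a fixed point equation, the curvature of its Fukaya algebra has a component $A$ of degree one along $P$ and degree one along the fiber. A class in $H^1$ of the fiber is a vector field on $X$, so $A$ is a connection form on $P$ with values in vector fields. The $A_\infty$ relation and the divisor axiom show that $d-A$ is flat (Theorem~\ref{thm:flat}). Holonomy along an edge is an analytic automorphism, and holonomy around a triangle is trivial.

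No homotopy theory of $A_\infty$ algebras enters this argument. Canonical models and $A_\infty$ homomorphisms appear only in Lemmas~\ref{lem:can} and~\ref{lem:compare}, which check that our hypothesis and our transition functions are those of~\cite{Tu}.

\rmk From Floer theory we take what the proofs in~\cite{Tu} and~\cite{Yuan} take: the $A_\infty$ operations on differential forms in families of dimension at most two (Theorem~\ref{thm:fukaya}), and their invariance under diffeomorphisms. We do not reprove these foundations. Convergence is obtained by Fukaya's trick~\cite[Section 13]{Fukaya}, as in those papers.

\rmk The closest antecedent of our method is due to Auroux~\cite[Section 1.3]{Auroux}. He conjectures a master equation for the family Floer curvature, possibly after correction by a bounding cochain, and explains that it would govern the cocycle condition. Our flatness equation is a local form of the Maslov index zero part of his equation. The relation between such equations and consistency of wall-crossing also appears in~\cite{Fukaya2} and~\cite{CLM}. Our correction term comes from Kuranishi's classical method. What we add is the direct proof of flatness, together with a homotopy operator that restricts to faces automatically.

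\section{Algebraic framework}\label{sec:algebra}

Repeated indices $a,b$ are summed from $1$ to $n$.

\paragraph{Monoids and series.} Let $\Lambda$ be the field of series $\sum c_iT^{\lambda_i}$ with $c_i\in\C$ and real $\lambda_i\to\infty$, and let $\Lambda_+$ consist of the elements of positive valuation. For a connected open set $V\subset\R^n$ with coordinates $x_a$, put
\[ X_V=\{z\in(\Lambda^*)^n\mid \val(z)\in V\}.\]
An \emph{integral affine function} is a function $\ell=\lambda+k_ax_a$ with $\lambda\in\R$ and $k\in\Z^n$. It defines a monomial $Z^\ell=T^\lambda z^k$, whose valuation at $z$ is $\ell(\val(z))$. We write $\partial_a=z_a\,\partial/\partial z_a$, so that $\partial_aZ^\ell=(\partial\ell/\partial x_a)Z^\ell$.

Call a monoid $G$ of such functions \emph{positive on $V$} if, for every $q\in V$, the nonzero elements of $G$ are positive at $q$ and each set $\{\ell\in G\mid\ell(q)\le E\}$ is finite. Let $R$ be the ring of formal series $\sum_{\ell\in G}c_\ell Z^\ell$ with $c_\ell\in\C$, and let $R_+$ be the ideal where $c_0=0$. Fix $q\in V$ and call $\ell(q)$ the \emph{order} of $Z^\ell$. For $\bb\in\Lambda_+^n$, let $e^\bb\in X_V$ be the point with coordinates $T^{q_a}\exp(\bb_a)$.

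\begin{lemma}\label{lem:series}
Let $Q\subset V$ be a compact box and $\cO(Q)$ the affinoid algebra of $\val^{-1}(Q)$. Every $f\in R$ converges in $\cO(Q)$, with norm less than $1$ if $f\in R_+$. If $f(e^\bb)=0$ for all $\bb\in\Lambda_+^n$, then $f=0$.
\end{lemma}

\begin{proof}
The norm of $Z^\ell$ is $\exp(-\min_Q\ell)$, and the minimum is attained at one of the finitely many vertices of $Q$. This gives the first claim. Suppose $f\ne0$. Its terms of least order $\lambda$ contribute $T^\lambda f_\lambda(\exp\bb)$ to $f(e^\bb)$, where $f_\lambda$ is a nonzero Laurent polynomial over $\C$. Let $\varphi$ be the first nonzero homogeneous term of the Taylor series of $f_\lambda(\exp\bb)$, say of degree $N$. Choose $w\in\C^n$ with $\varphi(w)\neq0$ and put $\bb=T^\epsilon w$. For small $\epsilon>0$ the leading term of $f(e^\bb)$ is $\varphi(w)T^{\lambda+N\epsilon}\ne0$.
\end{proof}

\paragraph{Families of $A_\infty$ algebras.} Let $P$ be a simplex of dimension at most two, and let $Y=P\times(\R/\Z)^n$, with angle coordinates $\theta_a$. Put $e_a=d\theta_a$. All forms have complex coefficients, and we regard $\Omega(P)$ as a subalgebra of $\Omega(Y)$.

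\begin{definition}\label{def:family}
A \emph{family over $P$} consists of maps $m_{k,\ell}:\Omega(Y)^{\otimes k}\to\Omega(Y)$ of degree $2-k$, for $k\ge0$ and $\ell\in G$, with the following properties. Write $s_i=\sum_{j\le i}(|\alpha_j|-1)$.
\begin{enumerate}
\item[(A)] For all $k$ and $\ell$,
\[ \sum_{\ell'+\ell''=\ell}\;\sum_{i+j\le k}(-1)^{s_i}m_{k-j+1,\ell'}\big(\alpha_1,\dots,\alpha_i,m_{j,\ell''}(\alpha_{i+1},\dots,\alpha_{i+j}),\dots,\alpha_k\big)=0.\]
Moreover $m_{1,0}=d$, $m_{2,0}(\alpha_1,\alpha_2)=(-1)^{|\alpha_1|}\alpha_1\wedge\alpha_2$, and all other $m_{k,0}$ vanish.
\item[(L)] For $\ell\neq0$ and $\sigma\in\Omega(P)$,
\[ m_{k,\ell}(\dots,\sigma\wedge\alpha_i,\dots)=(-1)^{|\sigma|(1+s_{i-1})}\sigma\wedge m_{k,\ell}(\dots,\alpha_i,\dots).\]
\item[(U)] For $\ell\ne0$, the map $m_{k,\ell}$ vanishes when one input is $1$.
\item[(D)] For $\ell\ne0$ and one-forms $\alpha_j$,
\[ \sum_{i=0}^k m_{k+1,\ell}(\alpha_1,\dots,\alpha_i,e_a,\alpha_{i+1},\dots,\alpha_k)=\frac{\partial\ell}{\partial x_a}\,m_{k,\ell}(\alpha_1,\dots,\alpha_k).\]
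\end{enumerate}
A family \emph{restricts} to a given family over a face if pull-back of forms intertwines their operations.
\end{definition}

Thus a family over a point is an $A_\infty$ algebra, and a family over an interval is a pseudo-isotopy. Conditions (U) and (D) are the unit and divisor axioms.

\paragraph{A homotopy operator.} Give the fibers of $Y\to P$ translation invariant metrics $g_{ab}(p)$ depending smoothly on $p\in P$. Let $\Pi$ be the average over the torus action. Let $\iota_a$ and $\cL_a$ be contraction and Lie derivative along $\partial/\partial\theta_a$. The operator $\delta=-g^{ab}\iota_a\cL_b$ has square zero, and Cartan's formula gives
\[ \square:=d\delta+\delta d=-g^{ab}\cL_a\cL_b-dg^{ab}\wedge\iota_a\cL_b.\]
The first term is the fiberwise Laplacian, which is invertible on $\ker\Pi$ by Fourier series. The second term is nilpotent and commutes with the first. Hence $\square$ is invertible on $\ker\Pi$. It commutes with $d$, $\delta$, $\Pi$ and multiplication by $\Omega(P)$. Therefore $h=\delta\,\square^{-1}(1-\Pi)$ satisfies
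\begin{equation}\label{eq:h}
dh+hd=1-\Pi,\qquad h^2=h\Pi=\Pi h=0,\qquad h(\sigma\wedge\alpha)=(-1)^{|\sigma|}\sigma\wedge h\alpha
\end{equation}
for $\sigma\in\Omega(P)$. Over a point, $(\Pi,h)$ is the harmonic contraction. Both operators commute with restriction to faces, and they depend only on the torus action and the metrics.

\paragraph{The curvature.} From now on forms are series $\alpha=\sum_{\ell\in G}\alpha_\ell Z^\ell$ with $\alpha_\ell\in\Omega(Y)$. The operators $d,h,\Pi$ act on the coefficients, while $\partial_a$ acts on the monomials. For a one-form $\eta$ with $\eta_0=0$, put
\[ m^+(\eta)=\sum_{\ell\ne0}\sum_{k\geq 0}Z^\ell m_{k,\ell}(\eta,\dots,\eta).\]
Each coefficient of $m^+(\eta)$ involves only coefficients of $\eta$ of smaller order. So there is a unique $\eta$ with
\begin{equation}\label{eq:eta}
\eta=-h\,m^+(\eta).
\end{equation}
By uniqueness, $\eta$ is compatible with restriction to faces and with enlarging $G$. Define the \emph{curvature} $F$ and the twisted differential $D$ by
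\[ F=d\eta+m^+(\eta),\qquad D\alpha=d\alpha+\sum_{\ell\ne0}\sum_{i,j\ge0}Z^\ell m_{i+j+1,\ell}(\eta^{\otimes i},\alpha,\eta^{\otimes j}).\]
The terms with $m_{2,0}$ are absent because they cancel by graded commutativity. By~\eqref{eq:h} we have $h\eta=\Pi\eta=0$ and $hd\eta=\eta$, and hence $hF=0$.

Put $v_a=e_a+\partial_a\eta$, so that $hv_a=0$ and $\Pi v_a=e_a$. The four axioms give four identities:
\begin{equation}\label{eq:four}
DF=0,\qquad D(\sigma\wedge\alpha)=d\sigma\wedge\alpha+(-1)^{|\sigma|}\sigma\wedge D\alpha,\qquad D1=0,\qquad Dv_a=\partial_aF.
\end{equation}
The first is (A) with all inputs equal to $\eta$. The next two are (L) and (U). For the last, apply $\partial_a$ to $F$. Differentiating the inputs gives $D\partial_a\eta$, and differentiating the weights $Z^\ell$ gives $De_a$ by (D).

Finally, decompose the invariant two-form $\Pi F$ by its degree along $P$:
\[ \Pi F=W+A^a\wedge e_a+C,\qquad W=\sum_{a<b}W^{ab}e_a\wedge e_b.\]
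Here $W^{ab}$, $A^a$ and $C$ are series without constant term, whose coefficients are forms on $P$ of degrees $0$, $1$ and $2$. We call $W$ the \emph{obstruction}.

\paragraph{Flatness.} The following is the main step of the paper.

\begin{theorem}\label{thm:flat}
If $W$ vanishes at one point of $P$, then $W=0$ and
\[ K^b:=dA^b-A^a\wedge\partial_aA^b=0\qquad(1\le b\le n).\]
\end{theorem}

\begin{proof}
Put $\Delta=F-A^a\wedge v_a-C$. Then $h\Delta=0$ and $\Pi\Delta=W$. Since $P$ has no three-forms, \eqref{eq:four} gives
\[ D\Delta=-dA^b\wedge v_b+A^a\wedge\partial_aF.\]
Substitute $F=\Delta+A^b\wedge v_b+C$ on the right. The term $A^a\wedge\partial_aC$ is a three-form on $P$, so it vanishes. The term $A^a\wedge A^b\wedge\partial_av_b$ vanishes because $\partial_av_b=\partial_a\partial_b\eta$ is symmetric in $a$ and $b$. What remains is
\begin{equation}\label{eq:key}
D\Delta-A^a\wedge\partial_a\Delta=-K^b\wedge v_b.
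\end{equation}

Suppose that $\Delta\neq0$, and let $\Delta_\ell$ be a nonzero coefficient of least order. Both $D-d$ and $A^a\wedge\partial_a$ raise the order, so
\[ d\Delta_\ell=-(K^b\wedge v_b)_\ell.\]
The right side is killed by $h$. Thus $hd\Delta_\ell=0$ as well as $h\Delta_\ell=0$, and~\eqref{eq:h} gives $\Delta_\ell=\Pi\Delta_\ell=W_\ell$. Now $dW_\ell$ has degree one along $P$, while $(K^b\wedge v_b)_\ell$ has degree two along $P$. Hence $dW_\ell=0$. The functions $W_\ell^{ab}$ are therefore constant, and they vanish at one point. This contradicts $\Delta_\ell\ne0$.

So $\Delta=0$, and in particular $W=0$. Applying $\Pi$ to~\eqref{eq:key} gives $K^b\wedge e_b=0$, that is, $K^b=0$ for each $b$.
\end{proof}

\paragraph{Holonomy.} Let $\gog$ be the Lie algebra of vector fields $\xi^a\partial_a$ with $\xi^a\in R_+$. Discarding the terms of order greater than $E$ exhibits $\gog$ as an inverse limit of finite dimensional nilpotent Lie algebras. By Lemma~\ref{lem:series}, $\gog$ acts continuously on each $\cO(Q)$ by derivations of norm less than $1$. Since nonzero integers have norm $1$ in $\Lambda$, their exponentials converge. The group $\exp\gog$ therefore acts on $\cO(Q)$ by algebra automorphisms, and these multiply each $z_a$ by an element of $1+R_+=\exp R_+$. The boxes give an admissible cover of $X_V$, so we obtain analytic automorphisms of $X_V$ that preserve $\val$.

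Suppose that $W=0$, and consider the $\gog$-valued one-form $A=A^a\partial_a$ on $P$. The formula $A^a=-\iota_a\Pi F$ shows that $A$ is unchanged when the angle coordinates are translated by functions on $P$. It is also unchanged by a simultaneous integral change of action and angle coordinates.

On the edge from vertex $i$ to vertex $j$ write $A=A_t\,dt$ for $t\in[0,1]$, and solve
\begin{equation}\label{eq:tau}
\frac{d\tau_t}{dt}=A_t\tau_t,\qquad\tau_0=1
\end{equation}
in $\exp\gog$. In each finite dimensional quotient this is ordinary parallel transport for $d-A$. Let $\Psi_{ij}$ be the automorphism of $X_V$ with $\Psi_{ij}^*=\tau_1^{-1}$. It depends only on the family over that edge, and it has the form
\begin{equation}\label{eq:Psi}
\Psi_{ij}^*z_a=z_a\exp\Big(\sum_{\ell\in G\setminus0}N_{a,\ell}Z^\ell\Big),\qquad N_{a,\ell}\in\C.
\end{equation}

\begin{corollary}\label{coro:triangle}
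If the obstruction of a family over a triangle vanishes at one vertex, then $\Psi_{02}=\Psi_{12}\circ\Psi_{01}$.
\end{corollary}

\begin{proof}
The curvature of $d-A$ is $-K^b\partial_b=0$. In each finite dimensional quotient of $\exp\gog$, parallel transport thus depends only on the end points of a path. Hence $\Psi_{02}^*=\Psi_{01}^*\Psi_{12}^*$.
\end{proof}

\paragraph{Canonical models.} We now translate these constructions into the language of~\cite{Tu}. Give the operations the weights $T^{\ell(q)}$. The \emph{canonical model} $m^\can$ is the structure on invariant forms defined by the usual sum over trees, with the operations other than $d$ at the vertices, $-h$ on the interior edges, and $\Pi$ at the root~\cite[Section 5.4]{FOOO}. We identify $\bb\in\Lambda_+^n$ with the form $\bb_ae_a$.

\begin{lemma}\label{lem:can}
We have $\sum_km_k^\can(\bb,\dots,\bb)=(\Pi F)(e^\bb)$. In particular, when $P$ is a point, $W=0$ if and only if every $\bb\in\Lambda_+^n$ solves the Maurer--Cartan equation of the canonical model.
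\end{lemma}

\begin{proof}
Let $m_q^+$ denote $m^+$ with $T^{\ell(q)}$ in place of $Z^\ell$. Cutting each tree at the vertex next to the root shows that the left side is $\Pi m_q^+(\xi)$, where $\xi$ is the unique solution of positive valuation of $\xi=\bb-hm_q^+(\xi)$. Iterating (D) gives, for $\ell\neq0$ and a one-form $\alpha$ of positive valuation,
\[ T^{\ell(q)}\sum_km_{k,\ell}\big((\bb+\alpha)^{\otimes k}\big)=Z^\ell(e^\bb)\sum_km_{k,\ell}(\alpha^{\otimes k}).\]
Comparing with~\eqref{eq:eta} yields $\xi=\bb+\eta(e^\bb)$. The formula follows because $\Pi d\eta=0$. The second claim follows from Lemma~\ref{lem:series}.
\end{proof}

Over $P=[0,1]$, write $m^\can_k=m_k^t-dt\wedge\kappa_k^t$ on inputs $\bb$ independent of $t$. The $A_\infty$ homomorphism $\mathfrak f$ attached to this pseudo-isotopy is defined by time-ordered integrals over trees with $\kappa^t$ at the vertices~\cite[Section 2]{Tu}. These integrals are the Picard iteration for
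\begin{equation}\label{eq:ode}
\bb'(t)=\sum_k\kappa_k^t(\bb(t),\dots,\bb(t)).
\end{equation}
Thus the induced map $\mathfrak f_*:\bb\mapsto\sum_k\mathfrak f_k(\bb,\dots,\bb)$ sends $\bb(0)$ to $\bb(1)$.

\begin{lemma}\label{lem:compare}
If $W=0$, then $\Psi_{01}(e^\bb)=e^{\mathfrak f_*\bb}$ for all $\bb\in\Lambda_+^n$. No other map of the form~\eqref{eq:Psi} has this property.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:can}, equation~\eqref{eq:ode} reads $\bb_a'(t)=-A_t^a(e^{\bb(t)})$. Together with~\eqref{eq:tau}, this shows that $(\tau_tf)(e^{\bb(t)})$ is independent of $t$ for every $f\in z_aR$. Take $f=\tau_1^{-1}z_a$ and compare $t=0$ with $t=1$. Uniqueness follows from Lemma~\ref{lem:series}.
\end{proof}

\section{Geometric realizations}\label{sec:gr}

\paragraph{Fukaya algebras in families.} As in~\cite{Fukaya}, $M$ is compact or convex at infinity, and almost complex structures are $\omega$-tame and respect the convexity. The smooth fibers $L_u=\pi^{-1}(u)$ have Maslov index zero. They carry relative spin structures that vary continuously, for example the translation invariant ones.\footnote{Local orientations suffice. Reversing the orientation of a fiber reverses that of its moduli spaces of Maslov index zero disks, and leaves the operations unchanged.} Smooth maps from a simplex are always taken to be collared, that is, constant in the normal directions near each face.

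We use the following foundational result. See~\cite[Sections 7 and 11--14]{Fukaya}, and~\cite[Chapters 21--22]{FOOO2} for the virtual integration theory with parameters. It is the geometric input of both~\cite[Section 3]{Tu} and~\cite{Yuan}. Signs are normalized so that $m_{1,0}=d$.

\begin{theorem}[Fukaya; Fukaya--Oh--Ohta--Ono]\label{thm:fukaya}
Let $L$ be a smooth fiber, $P$ a simplex of dimension at most two, and $(J_p)_{p\in P}$ a smooth family of tame almost complex structures. Let $\Gamma\subset H_2(M,L;\Z)$ be the monoid generated by the classes of $J_p$-holomorphic disks and spheres, $p\in P$. After auxiliary choices, the moduli spaces of stable $J_p$-holomorphic disks, with their evaluation maps to $P\times L$, define operations $m_{k,\beta}$ on $\Omega(P\times L)$ for $\beta\in\Gamma$, such that:
\begin{enumerate}
\item they satisfy Definition~\ref{def:family}, with $\beta$ in place of $\ell$ and $\int_{\partial\beta}e_a$ in place of $\partial\ell/\partial x_a$;
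\item they restrict to such a system of operations on each face, and compatible systems given on the proper faces extend to a system on $P$.
\end{enumerate}
\end{theorem}

The auxiliary choices are made on the moduli spaces, so they can be carried along identifications of these spaces. Let $\phi_p$ be a smooth family of diffeomorphisms of $M$ taking $L$ to a fiber $L'$, and suppose that each $(\phi_p)_*J_p$ is tame. Composition with $\phi_p$ identifies the moduli spaces for $(L,J_p)$ and $(L',(\phi_p)_*J_p)$, together with their evaluation maps. A system of operations for one is then a system for the other. This is Fukaya's trick.

\paragraph{Moving the fiber.} Fix a tame $J$ and a Riemannian metric $g$ on $B_0$. The metric induces a translation invariant metric on each fiber $L_u$, since $L_u$ is a torsor under a quotient of $T_u^*B_0$.

Let $V\subset B_0$ be a contractible open set with action-angle coordinates $(x,\theta)$ on $\pi^{-1}(V)$, so that $\omega=dx_a\wedge d\theta_a$. Call $V$ \emph{small} if there are compactly supported diffeomorphisms $f_{q,u}$ of $M$, depending smoothly on $q,u\in V$, such that
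\[ f_{q,q}=\id,\qquad f_{q,u}(q,\theta)=(u,\theta),\qquad f_{q,u}^*J\text{ is tame}.\]
Every point has a small neighborhood. Indeed, take for $f_{q,u}$ the time one flow of $(u_a-q_a)\partial/\partial x_a$ multiplied by a fixed cut-off function. It is $C^1$-close to the identity once $V$ is shrunk, and tameness is an open condition.

Let $V$ be small and let $u:P\to V$ be smooth. Consider the stable $J$-holomorphic disks with boundary on $L_{u(p)}$, for $p\in P$. They have evaluation maps to the pulled back torus bundle $Y=u^*M$. For any $q\in V$, the maps $f_{q,u(p)}$ identify these disks with the disks on $L_q$ for the tame structures $J_p=f_{q,u(p)}^*J$. So Theorem~\ref{thm:fukaya} gives operations $m_{k,\beta}$ on $\Omega(Y)$. We call such a system a \emph{Fukaya family over $u$}, or a \emph{Fukaya algebra} if $P$ is a point. By Fukaya's trick this notion does not depend on $q$, $f$ or $V$. Compatible Fukaya families on the proper faces of $P$ extend over $P$.

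\paragraph{Areas.} Since $V$ is contractible, the groups $H_2(M,L_q;\Z)$ for $q\in V$ are canonically identified. Let $\ell_\beta(q)$ be the symplectic area of $\beta$ as a class on $L_q$. By Stokes' formula, $\ell_\beta$ is an integral affine function with
\[ \partial\ell_\beta/\partial x_a=\int_{\partial\beta}e_a.\]

\begin{lemma}\label{lem:positive}
For a Fukaya family over $u:P\to V$, the monoid $G=\{\ell_\beta\mid\beta\in\Gamma\}$ is positive on $V$. The operations $m_{k,\ell}=\sum_{\ell_\beta=\ell}m_{k,\beta}$ form a family in the sense of Definition~\ref{def:family}.
\end{lemma}

\begin{proof}
Let $q\in V$ be arbitrary. The generators of $\Gamma$ are represented by nonconstant disks on $L_q$, or spheres, that are holomorphic for a member of the compact family of tame structures $f_{q,u(p)}^*J$. Their areas $\ell_\beta(q)$ are thus positive. By Gromov compactness only finitely many of these classes have area below a given bound, so the same holds for $\Gamma$. Hence $G$ is positive, the sums are finite, and only $\beta=0$ contributes to $\ell=0$. The axioms follow from Theorem~\ref{thm:fukaya}.
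\end{proof}

\section{Reconstruction}\label{sec:re}

\paragraph{Local pieces.} The Kontsevich--Soibelman space $\val:X\to B_0$ is obtained by gluing the spaces $X_V$, for action charts $V$, so that the monomials $Z^\ell$ agree on overlaps. For an open set $U\subset B_0$ put $X_U=\val^{-1}(U)$. Our hypothesis is that of~\cite[Section 4]{Tu}.

\begin{assumption}[Unobstructedness]\label{ass:unobs}
Each smooth fiber $L_u$ has a Fukaya algebra in whose canonical model every element of $H^1(L_u;\Lambda_+)$ solves the Maurer--Cartan equation.\footnote{The contraction used does not matter, since any two canonical models are $A_\infty$ isomorphic~\cite[Section 5.4]{FOOO}.}
\end{assumption}

By Lemma~\ref{lem:can}, this says that $W=0$ for that algebra. Any other Fukaya algebra of $L_u$ is joined to it by a Fukaya family over an interval. By Theorem~\ref{thm:flat}, then, $W=0$ for every Fukaya algebra and hence for every Fukaya family.

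\paragraph{Transition functions.} Let $\cF_0$ and $\cF_1$ be Fukaya algebras of fibers over a small set $V$. Join their base points by a path in $V$, and extend them to a Fukaya family over it. Its holonomy is an automorphism $\Psi_{01}$ of $X_V$ over $V$.

\begin{lemma}\label{lem:cocycle}
The map $\Psi_{01}$ is independent of the path in $V$ and of the family over it. For any three Fukaya algebras over $V$ we have $\Psi_{02}=\Psi_{12}\circ\Psi_{01}$. Moreover $\Psi_{00}=\id$ and $\Psi_{10}=\Psi_{01}^{-1}$.
\end{lemma}

\begin{proof}
Choose the three paths, and the families over them, arbitrarily. Since $V$ is contractible, the paths bound a triangle in $V$, and the families extend over it. Corollary~\ref{coro:triangle} gives $\Psi_{02}=\Psi_{12}\circ\Psi_{01}$. The right side does not involve the choices on the edge $02$, which proves independence. Taking all three algebras equal gives $\Psi_{00}=\id$, and taking $\cF_2=\cF_0$ gives the last claim.
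\end{proof}

\paragraph{Gluing.} Call a cover $\{U_i\}$ of $B_0$ by connected open sets \emph{fine} if, for each $i$, the union of all members meeting $U_i$ lies in a small set. Fine covers exist: by paracompactness the cover by small sets has an open star refinement, and we pass to connected components.

For each $i$ choose a point $u_i\in U_i$ and a Fukaya algebra $\cF_i$ of $L_{u_i}$. If $U_i$ meets $U_j$, choose a small set $V\supset U_i\cup U_j$ and restrict the transition map from $\cF_i$ to $\cF_j$ to obtain
\[ \Psi_{ij}:X_{U_i\cap U_j}\longrightarrow X_{U_i\cap U_j}.\]
This does not depend on $V$. Indeed, we may compute it with a path in the connected set $U_i\cup U_j$, and an affine function on that set is determined by its germ at $u_i$.

If $U_i\cap U_j\cap U_k\ne\emptyset$, then all three sets lie in one small set. The maps preserve $\val$, so they preserve $X_{U_i\cap U_j\cap U_k}$, and there $\Psi_{ik}=\Psi_{jk}\circ\Psi_{ij}$ by Lemma~\ref{lem:cocycle}. By the pasting theorem for rigid spaces~\cite[Section 9.3.2]{BGR}, the $X_{U_i}$ glue to a rigid analytic space $M_0^\vee$. The valuation maps glue to a map $M_0^\vee\to B_0$.

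\paragraph{Comparison with the wall-crossing maps.} In~\cite{Tu} the transition function is defined at a point $q\in U_i\cap U_j$. One pushes $\cF_i$ and $\cF_j$ forward to $L_q$, and joins the two resulting almost complex structures through $J$ by undoing the two flows. By Fukaya's trick, this pseudo-isotopy is a Fukaya family over the path from $u_i$ through $q$ to $u_j$. The transition function is then the map of the form~\eqref{eq:Psi} that induces $\mathfrak f_*$ on $H^1(L_q;\Lambda_+)$. By Lemma~\ref{lem:compare} it equals our $\Psi_{ij}$. The additional translations and the matrix in $\mathsf{GL}_n(\Z)$ that appear in~\cite{Tu} are the coordinate changes of $X$ itself.

\paragraph{Independence of choices.} Add to a fine cover any connected open subsets of its members, each with a base point and a Fukaya algebra. The enlarged cover is still fine, so we have only enlarged the atlas of $M_0^\vee$. Any two fine covers have a common refinement by connected sets. This identifies the spaces obtained from different covers, base points and Fukaya algebras. The identification does not depend on the refinement, since the union of two common refinements is another one.

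Now join two choices of $(J,g)$ by a smooth path $(J_s,g_s)$, $s\in[0,1]$. Require small sets to be small for all $J_s$ with the same diffeomorphisms. By compactness of $[0,1]$, they still cover $B_0$. Replace maps $P\to V$ by maps $P\to V\times[0,1]$. Theorem~\ref{thm:fukaya} allows varying almost complex structures and Section~\ref{sec:algebra} allows varying metrics, so all the arguments above apply unchanged. In particular $W=0$ for all $s$, and the charts at $s=0$ and at $s=1$ belong to a single atlas. This identifies the two spaces. The space of pairs $(J,g)$ is contractible, so the same argument with a square of parameters shows that the identification does not depend on the path.

\medskip
We have proved the following form of Theorem~\ref{intro:main}.

\begin{corollary}\label{coro:main}
Let $\pi:M\to B$ be a Lagrangian torus fibration whose smooth fibers have Maslov index zero and satisfy Assumption~\ref{ass:unobs}. For any fine cover of $B_0$, the wall-crossing maps $\Psi_{ij}$ glue the pieces $X_{U_i}$ to a rigid analytic space $M_0^\vee$ over $\Lambda$, with a map
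\[ \val:M_0^\vee\longrightarrow B_0\]
that is locally isomorphic to $X\to B_0$. The transition functions are those of Kontsevich and Soibelman multiplied by the factors in~\eqref{eq:Psi}. These factors are congruent to $1$ modulo positive valuation, and they equal $1$ when the operations $m_{k,\beta}$ with $\beta\ne0$ vanish. Up to canonical isomorphism over $B_0$, the space $M_0^\vee$ does not depend on the almost complex structure, the metric, the cover or the perturbations.
\end{corollary}

\rmk Theorem~\ref{thm:flat} also shows that it is enough to impose Assumption~\ref{ass:unobs} on one fiber in each connected component of $B_0$. Yuan~\cite{Yuan2} proved such a continuation principle earlier, for general Lagrangians.

\begin{thebibliography}{99}

\bibitem{Abouzaid} M. Abouzaid, \emph{Family Floer cohomology and mirror symmetry}, Proceedings of the ICM, Seoul 2014; arXiv:1404.2659.

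\bibitem{Auroux} D. Auroux, \emph{Holomorphic discs of negative Maslov index and extended deformations in mirror symmetry}, arXiv:2309.13010.

\bibitem{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis}, Grundlehren der mathematischen Wissenschaften 261, Springer, 1984.

\bibitem{CLM} K. Chan, N. C. Leung and Z. N. Ma, \emph{Scattering diagrams from asymptotic analysis on Maurer--Cartan equations}, J. Eur. Math. Soc. 24 (2022).

\bibitem{Fukaya} K. Fukaya, \emph{Cyclic symmetry and adic convergence in Lagrangian Floer theory}, Kyoto J. Math. 50 (2010), 521--590; arXiv:0907.4219.

\bibitem{Fukaya2} K. Fukaya, \emph{Multivalued Morse theory, asymptotic analysis and mirror symmetry}, in Graphs and patterns in mathematics and theoretical physics, Proc. Sympos. Pure Math. 73, AMS, 2005.

\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Studies in Advanced Mathematics 46, 2009.

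\bibitem{FOOO2} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Kuranishi structures and virtual fundamental chains}, Springer Monographs in Mathematics, 2020.

\bibitem{Groman} Y. Groman, \emph{Closed-string reconstruction of SYZ mirrors}, arXiv:2612.51089.

\bibitem{KS} M. Kontsevich and Y. Soibelman, \emph{Homological mirror symmetry and torus fibrations}, in Symplectic geometry and mirror symmetry (Seoul, 2000), World Scientific, 2001.

\bibitem{Tu} J. Tu, \emph{On the reconstruction problem in mirror symmetry}, Adv. Math. 256 (2014), 449--478; arXiv:1208.5912.

\bibitem{Yuan} H. Yuan, \emph{Family Floer program and non-archimedean SYZ mirror construction}, arXiv:2003.06106; Ph.D. thesis, Stony Brook University, 2021.

\bibitem{Yuan2} H. Yuan, \emph{Non-archimedean analytic continuation of unobstructedness}, arXiv:2401.02577.

\end{thebibliography}

\end{document}
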